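\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\edim}{\operatorname{embed.dim}}
\newcommand{\ot}{\otimes}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\O}{\mathscr{O}}

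\title[Drinfeld doubles without formality]{Cohomology for Drinfeld doubles
of finite group schemes, without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Negron states that the Drinfeld double of any finite group scheme
$G$ has finitely generated cohomology, and bounds its Krull dimension. We give a
short proof of a sharper dimension bound for every $G$. We also give a short
proof of finite generation for a class of $G$ which contains all those with
solvable identity component. We do not obtain finite generation for all $G$.
An explicit example shows that the equivariant formality lemma behind the
original proof is false, so that the general case needs a new argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. A finite tensor category is of
\emph{finite type} when $\Ext^*(\mathbf 1,\mathbf 1)$ is a finitely generated
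algebra and every $\Ext^*(\mathbf 1,V)$ is a finite module over it. Its
\emph{Krull dimension}, written $\Kdim$, is that of
$\Ext^*(\mathbf 1,\mathbf 1)$. Etingof and Ostrik conjecture that finite type
always holds \cite{EO}.

Let $G$ be a finite group scheme, with identity component $G^0$ and Drinfeld
double $D(G)=\O(G)\rtimes kG$. The main theorem of \cite{N} asserts that
$Z(\rep(G))=\rep(D(G))$ is of finite type, and has Krull dimension at most
$\Kdim\rep(G)+\edim(G)$. The last term is the least dimension of a smooth affine
group containing $G$.

\emph{This paper falls short of a proof of that theorem at full strength.}
What we prove is the following.

\begin{theoremA}[\ref{thm:main}]
Let $G$ be a finite group scheme.
\begin{enumerate}
\item In all cases,
\[
\Kdim Z(\rep(G))\leq\Kdim\rep(G)+\dim\Lie(G)\leq\Kdim\rep(G)+\edim(G).
\]
\item The category $Z(\rep(G))$ is of finite type if, over $\bar k$, either
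\begin{enumerate}
\item there is a chain $1=N_0\subset\dots\subset N_s=G^0$ of normal subgroups of
$G$ in which each $N_i/N_{i-1}$ is commutative or has equivariant equations; or
\item $\edim(G)<p$.
\end{enumerate}
\end{enumerate}
\end{theoremA}

A group has \emph{equivariant equations} if it is cut out of a smooth $G$-scheme,
locally, by a regular sequence with $G$-stable span
(Definition~\ref{def:eq}). Condition (a) holds when $G^0$ is solvable, whatever
the component group. It also allows factors of height one with nondegenerate
Killing form. It holds as well when $G$ is normal in a smooth affine group, and so
covers the Frobenius kernels treated by Friedlander and Negron \cite{FN}.

The remaining groups cannot be handled by streamlining the argument of \cite{N},
because that argument has a gap. It attaches a dg algebra to an embedding of $G$
in a smooth group, and relies on the claim that this algebra is equivariantly
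formal \cite[Lemmas 3.1 and 5.2]{N}. In Section~\ref{sect:formal} we give a group
scheme for which the claim fails for \emph{every} embedding. Our references are to
the arXiv text of \cite{N}. The later result \cite[Theorem 4.11]{A+} adapts the
same argument, and we use neither of them.

\begin{remark}
The example does not contradict the statement of Negron's theorem. Its identity
component is solvable, so its double is of finite type by (2a). We know of no
counterexample to the statement, and of no complete proof. Any group not covered
here has, inside $G^0$, a noncommutative chief factor with degenerate Killing
form.
\end{remark}

\subsection{Approach via transgression}

Finite generation reduces to lifting enough classes from $\Ext^*_{\O(G)}(k,k)$ to
$\Ext^*_{D(G)}(k,k)$. This reduction is Evens' argument \cite{E}, as used in
\cite{FS,FN,NWW}. Formality would lift every invariant polynomial in the degree two
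classes. We ask for less. For a suitable class $y$, the obstructions to lifting
$y,y^p,y^{p^2},\dots$ lie in a ring which is Noetherian by induction. One
obstruction is therefore a combination of the earlier ones, and so some monic
polynomial in $y$ lifts.

This device is not new. It is modelled on Kudo's transgression theorem \cite{K}
and on the inductive treatment of the cohomology of $p$-groups, which goes back to
Golod \cite{Go}. We apply it to the divided power resolutions of Cartan and Tate
\cite{T}, where no Steenrod operations are needed. Replacing a complete
intersection by its derived fiber over a smooth ambient space is in the tradition
of Gulliksen \cite{Gu}, and for doubles it is taken from \cite{N}. The example
was suggested by the failure of the Hochschild--Kostant--Rosenberg theorem in
characteristic $p$ \cite{ABM}.

\section{Cohomological generalities}

All dg algebras are augmented and lie in nonnegative homological degrees, and maps
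between them preserve augmentations. For a dg $G$-algebra $K$ and an equivariant dg
module $M$, put
\[
E(K)=\Ext^*_K(k,k),\qquad E_G(K,M)=\Ext^*_{K\rtimes kG}(k,M),\qquad
E_G(K)=E_G(K,k).
\]
Then $E_G(K,M)$ is the hypercohomology of $G$ with coefficients in the bar cochains
of $K$. For $M$ in degree zero this gives the usual first quadrant spectral sequence
\begin{equation}\label{eq:ss}
H^i(G,\Ext^j_K(k,M))\Rightarrow E_G^{i+j}(K,M),
\end{equation}
compatible with products. A class in $E(K)$ \emph{lifts} if it is the restriction
of a class in $E_G(K)$.

We need one deep result. The case $P=k$ is due to Friedlander and Suslin
\cite{FS}.

\begin{theorem}[Touz\'e--van der Kallen \cite{TK}]\label{thm:TK}
Let $G$ be a finite group scheme, $P$ a finitely generated commutative $G$-algebra,
and $M$ a finite equivariant $P$-module. Then $H^*(G,P)$ is a finitely generated
algebra, and $H^*(G,M)$ is a finite module over it.
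\end{theorem}

We also use two standard facts. The cohomology of a Hopf algebra is graded
commutative. Over a perfect field, the functions on an infinitesimal group $N$ form
a truncated polynomial algebra $k[u_1,\dots,u_e]/(u_1^{n_1},\dots,u_e^{n_e})$ with
$e=\dim\Lie(N)$ \cite[\S14.4]{W}.

\begin{definition}
A dg $G$-algebra $K$ is \emph{$G$-finite} if $E(K)$ is graded commutative, and is
a finite module over a subalgebra generated by finitely many even classes which
lift.
\end{definition}

\begin{lemma}\label{lem:noeth}
If $K$ is $G$-finite, then $E_G(K)$ is right Noetherian. If $K$ is moreover a
finite-dimensional local algebra in degree zero, then $E_G(K,V)$ is a Noetherian
$E_G(K)$-module for every finite-dimensional $K\rtimes kG$-module $V$.
\end{lemma}

\begin{proof}
Let $P\subset E(K)^G$ be the subalgebra in the definition, and take $V=k$ for the
first claim. By induction on length, $\Ext^*_K(k,V)$ is finite over $P$. By
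Theorem~\ref{thm:TK}, the second page of \eqref{eq:ss} is a Noetherian module over
$H^*(G,P)=H^*(G,k)\ot P$. This ring acts through permanent cycles, so the limit page
is Noetherian too. The filtration is finite in each degree, and the claims follow.
\end{proof}

\begin{lemma}\label{lem:down}
Let $R\to K$ be a map of dg $G$-algebras. Suppose that $E(R)$ is graded commutative,
that $H_0(K)$ is finite-dimensional and local, and that $K\ot^{\rm L}_Rk$ has
finite-dimensional total homology. If $K$ is $G$-finite, then so is $R$.
\end{lemma}

\begin{proof}
The dg $K$-module $K\ot_R^{\rm L}k$ is a finite iterated extension of shifts of $k$.
Hence $E(R)=\Ext^*_K(K\ot^{\rm L}_Rk,k)$ is finite over the Noetherian ring $E(K)$.
Classes which lift for $K$ restrict to classes which lift for $R$.
\end{proof}

\section{Failure of equivariant formality}\label{sect:formal}

This section is not used in the proof of Theorem~\ref{thm:main}. Let $p=2$, and let
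$\mathbb U$ be the Heisenberg group, with law
\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').
\]
The map $\sigma(x,y,z)=(y,x,z+xy)$ is an automorphism of order two. Put
$C=\langle\sigma\rangle$ and $G=\mathbb U_{(2)}\rtimes C$, where $\mathbb U_{(2)}$ is
the second Frobenius kernel. Then
\[
R=\O(G^0)=k[x,y,z]/(x^4,y^4,z^4),\qquad E(R)=\Lambda(a,b,c)\ot k[\xi,\eta,\zeta].
\]
Here $a,b,c$ have degree one and correspond to the variables, while
$\xi,\eta,\zeta$ have degree two and correspond to the relations.

\begin{proposition}\label{prop:ex}
No class in $E^4(R)$ which is congruent to $\xi\eta$ modulo $(a,b,c)$ lifts to
$E_C(R)$.
\end{proposition}

\begin{proof}
Give $x,y,z$ the weights $(1,0),(0,1),(1,1)$. The involution $\sigma$ exchanges the
two coordinates of a weight. So the weight $(4,4)$ part $X$ of the reduced bar
complex $\bigoplus_i\m_R^{\ot i}$ is a bounded complex and a $C$-equivariant direct
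summand. The cohomology of $X^*$ has basis $\zeta,\xi\eta$.

Suppose a class as in the statement lifts. Projecting to $X^*$, we see that
$\xi\eta$ lifts. So does $\zeta$, since it spans the lowest cohomology of $X^*$.
Hence $X^*\cong k[-2]\oplus k[-4]$ in the derived category of $kC$, and $X$ has
nonzero Tate hypercohomology. We show that this hypercohomology in fact vanishes.

Each Tate cohomology group of a $kC$-module $M$ equals
$h(M)=\ker(1+\sigma)/\operatorname{im}(1+\sigma)$. Every module is a sum of trivial
and free modules, so the natural map $h(M)\ot h(M')\to h(M\ot M')$ is bijective.
The off-diagonal weights of $R$ span a free module. Put $n=xy$ and $u=z^2+nz$, both
invariant. The diagonal part of $R$ has basis
\[
n^iu^j,\quad n^iu^jz\qquad(0\leq i\leq3,\ 0\leq j\leq1),
\]
and $(1+\sigma)(n^iu^jz)=n^{i+1}u^j$. Thus $h(\m_R)$ has basis $u$, $v=n^3z$, $uv$,
of weights $(2,2)$, $(4,4)$, $(6,6)$. Moreover $u^2=n^2u+v$, which equals $v$ in
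$h(\m_R)$.

Applying $h$ to the terms of $X$ therefore gives the two-term complex
$[u|u]\mapsto[v]$. This is exact. As $X$ is bounded, its Tate hypercohomology
vanishes.
\end{proof}

For an embedding of $G$ in a smooth group, \cite[\S5]{N} constructs a map of dg
$G$-algebras $\mathscr R\to\REnd_{\O(G)}(k)$. The algebra $A=H^*(\mathscr R)$ is
polynomial on degree two classes, and $E(R)$ is finite over it. Lemma 5.2 there
asserts that $\mathscr R$ is equivariantly formal.

\begin{corollary}
For the group $G$ above, no dg $G$-algebra $\mathscr R$ with these properties is
equivariantly formal.
\end{corollary}

\begin{proof}
The map $A\to E(R)/(a,b,c)=k[\xi,\eta,\zeta]$ is finite, and its image is generated
by linear forms, so it is onto. Choose $\chi\in A^2$ mapping to $\xi$. Then
$\chi\cdot\sigma(\chi)$ is $C$-invariant and maps to $\xi\eta$. Formality would lift
it to the hypercohomology of $C$ in $\mathscr R$, and from there to $E_C(R)$. This
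contradicts Proposition~\ref{prop:ex}.
\end{proof}

\begin{remark}
The formality claim is deduced from \cite[Lemma 3.1]{N}. That lemma says that
$k\ot_Z^{\rm L}k$ is equivariantly formal for any action on a power series ring
$Z$, and it fails for every $p$. Let $\mathbb Z/p$ act on $k[[x_1,\dots,x_p,z]]$ by
cycling the $x_i$ and sending $z$ to $z+x_1\cdots x_p$. We may compute with the
polynomial ring, multigraded so that $z$ has weight $(1,\dots,1)$. In that weight,
the terms of the bar complex of length at least two are free modules, and the term
of length one is a Jordan block of size two. So in the stable category the complex
is indecomposable or zero. Its homology, however, consists of two trivial modules,
spanned by $z$ and $x_1\wedge\dots\wedge x_p$.
\end{remark}

\section{Equivariant equations and derived fibers}

In this section and the next, $k$ is algebraically closed, and $N$ is an
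infinitesimal group on which $G$ acts by automorphisms.

\subsection{Equivariant equations}

\begin{definition}\label{def:eq}
\emph{Equivariant equations} for $N$ consist of a finitely generated commutative
$G$-algebra $Q$, an equivariant algebra map $Q\to\O(N)$, and a finite-dimensional
$G$-submodule $W$ of its kernel. We require that the completion $\widehat Q$ at the
augmentation ideal be a power series ring in $\dim W$ variables, and that
$\widehat Q/W\widehat Q\to\O(N)$ be an isomorphism.
\end{definition}

\begin{example}\label{ex:normal}
Let $G$ be normal in a smooth affine group $\cH$, and let $N=G^0$. Take $Q=\O(\cH)$,
and let $W\subset\O(\cH/G)$ be spanned by local parameters at the identity.
Conjugation by $G$ fixes $W$ pointwise.
\end{example}

\begin{example}\label{ex:linear}
Let $N$ have height one, with augmentation ideal $\m\subset\O(N)$. If $\m^2$ has a
$G$-stable complement $V$ in $\m$, take $Q=\Sym(V)$ and $W=\{v^p:v\in V\}$. Such a
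complement exists when $\n=\Lie(N)$ has nondegenerate Killing form. It consists of
the functions $g\mapsto\tr(\operatorname{ad}X\circ(\operatorname{Ad}g-1))$ for
$X\in\n$. This is the usual construction of a quasi-logarithm, cf.\ \cite{BR}.
\end{example}

\begin{lemma}\label{lem:comm}
Suppose that $G/G^0$ is a $p$-group and that $N$ is commutative. Then $N$ has a
$G$-stable series whose factors have equivariant equations.
\end{lemma}

\begin{proof}
We may assume that $N\neq1$ has no $G$-stable subgroups besides $1$ and $N$. Then
$N$ equals its Frobenius kernel. The image of the $p$-operation $\n^{(1)}\to\n$ is a
$G$-stable restricted subalgebra, so it is $0$ or $\n$. In the first case
$N\cong\alpha_p^d$, and the primitive functions form a stable complement to $\m^2$.
In the second case $N\cong\mu_p^d$, and $G$ acts through a $p$-subgroup of
$\operatorname{GL}_d(\mathbb F_p)$. Minimality then forces $d=1$, with trivial
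action. Example~\ref{ex:linear} applies in both cases.
\end{proof}

\subsection{The derived fiber}\label{sect:fiber}

For an augmented commutative $G$-algebra $Q$, let $B(Q)$ be the normalized bar
resolution of $k$ by free $Q$-modules. Under the shuffle product it is a graded
commutative dg $G$-algebra. Its degree one generators $[a]$, for $a$ in the
augmentation ideal, satisfy $d[a]=a$ and $[a]^2=0$.

Let $N'\subset N$ be a $G$-stable normal subgroup, and let $(Q,W)$ be equivariant
equations for $N/N'$. Write
\[
R=\O(N),\qquad R'=\O(N'),\qquad R''=\O(N/N'),\qquad K=B(Q)\ot_QR.
\]
Recall that $R$ is free over $R''$, with fiber $R'$. Let $\Lambda$ be the exterior
algebra on $W$, placed in degree one, with zero differential. Since $W$ maps to zero
in $R$, the rule $w\mapsto[w]$ defines a map of dg $G$-algebras $\Lambda\to K$.

\begin{lemma}\label{lem:split}
After forgetting the action of $G$, the algebra $K$ is joined to $R'\ot\Lambda$ by
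quasi-isomorphisms of graded commutative dg $\Lambda$-algebras.
\end{lemma}

\begin{proof}
Write $R'=k[u_1,\dots,u_e]/(u_i^{n_i})$ and lift the $u_i$ to $R$. The monomials
$u^\alpha$ with all $\alpha_i<n_i$ form an $R''$-basis of $R$. So
$u_i^{n_i}=\sum_\alpha c_{i\alpha}u^\alpha$, with coefficients in the maximal ideal
of $R''$. Lift these coefficients to $\widehat Q$ and put
\[
P=\widehat Q[[u_1,\dots,u_e]]\big/
\big(u_i^{n_i}-\textstyle\sum_\alpha c_{i\alpha}u^\alpha\big).
\]
These $e$ relations, together with the variables of $\widehat Q$, form a system of
parameters in a regular local ring. They are thus a regular sequence, and $P$ is
finite free over $\widehat Q$ with fiber $R'$. The surjection $P/WP\to R$ is
bijective, by comparing ranks over $R''$.

A basis of $W$ is a regular sequence on $P$. So the Koszul complex $P'$ over $P$,
with generators $\epsilon_w$ and $d\epsilon_w=w$, resolves $R$. Since $P'$ is flat
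over $Q$, we have quasi-isomorphisms
\[
K\longleftarrow B(Q)\ot_QP'\longrightarrow k\ot_QP'\cong R'\ot\Lambda.
\]
They are $\Lambda$-linear when $w$ acts in the middle by the cycle $[w]-\epsilon_w$,
and is identified with $-\epsilon_w$ on the right.
\end{proof}

\section{Transgression and lifting of classes}

\begin{proposition}\label{prop:ext}
Suppose that $G/G^0$ is a $p$-group, and let $N'\subset N$ be a $G$-stable normal
subgroup. If $\O(N')$ is $G$-finite and $N/N'$ has equivariant equations, then
$\O(N)$ is $G$-finite.
\end{proposition}

We keep the notation of Section~\ref{sect:fiber}. The proof passes from $R'$ to $R$
through a chain of dg algebras, each of which adds one polynomial variable to
cohomology.

\subsection{A chain of divided power extensions}

Let $\Gamma$ be the divided power algebra on $W$, placed in degree two. Its graded
dual is $\Sym(W^*)$. The dg $G$-algebra $F=\Lambda\ot\Gamma$, with
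$d\gamma_n(w)=w\gamma_{n-1}(w)$, is the standard resolution of $k$ over $\Lambda$.

Choose a power $q$ of $p$ such that $f^q=0$ for all $f$ in the augmentation ideal of
$\O(G^0)$. Then $G$ acts on $\{x^q:x\in W^*\}$ through the $p$-group $G/G^0$. So
$W^*$ has a basis $x_1,\dots,x_d$ such that each $y_j=x_j^q$ is invariant modulo the
span of $y_1,\dots,y_{j-1}$. Let $w_1,\dots,w_d$ be the dual basis.

Let $\Gamma_j\subset\Gamma$ be the annihilator of the $G$-stable ideal
$(y_1,\dots,y_j)$. It is the subalgebra spanned by the monomials
$\prod_i\gamma_{n_i}(w_i)$ with $n_1,\dots,n_j<q$. We obtain dg $G$-algebras
\[
F_j=\Lambda\ot\Gamma_j\subset F,\qquad K_j=K\ot_\Lambda F_j,\qquad
K_0\supset K_1\supset\dots\supset K_d.
\]

Forget the $G$-action for a moment. Each $F_j$ is semifree over $\Lambda$, so
Lemma~\ref{lem:split} gives $K_j\simeq R'\ot F_j$, compatibly in $j$. The algebra
$F_j$ is a tensor product with one factor for each $w_i$. For $i>j$ the factor is
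quasi-isomorphic to $k$. For $i\leq j$ it is quasi-isomorphic to its exterior
subalgebra $\Lambda(e_i)$ on the cycle $e_i=w_i\gamma_{q-1}(w_i)$. By the K\"unneth
formula,
\begin{equation}\label{eq:poly}
E(K_j)=E(K_{j-1})[z_j],\qquad\deg z_j=2q.
\end{equation}
Restriction to $\Lambda(e_j)$ is the map onto $k[z_j]$ which kills
$E^{>0}(K_{j-1})$.

\begin{lemma}\label{lem:step}
If $K_{j-1}$ is $G$-finite, then so is $K_j$.
\end{lemma}

\begin{proof}
The elements $\gamma_{nq}(w_j)$, $n\geq0$, are a basis of $K_{j-1}$ over $K_j$. By
Lucas' theorem $d\gamma_{nq}(w_j)=e_j\gamma_{(n-1)q}(w_j)$. So, as a dg
$K_j$-module, $K_{j-1}$ is induced from the standard semifree resolution of $k$ over
$\Lambda(e_j)$.

Consider the coinduced module
\[
M=\Hom_{K_j}(K_{j-1},k)=k[y]\subset\Sym(W^*)/(y_1,\dots,y_{j-1}),\qquad y=y_j.
\]
It has zero differential and trivial $G$-action. The subalgebra $K_j$ acts on it
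through the augmentation, and
\begin{equation}\label{eq:act}
\gamma_{nq}(w_j)\cdot y^m=\binom mn y^{m-n}.
\end{equation}
Adjunction gives $E_G(K_j)=E_G(K_{j-1},M)$. By the first paragraph, the map
\[
E_G(K_{j-1},M)\longrightarrow M=\Ext^*_{K_j}(K_{j-1},k)=E(\Lambda(e_j)),\qquad
f\mapsto f(1),
\]
corresponds to restriction from $K_j\rtimes kG$ to $\Lambda(e_j)$.

By \eqref{eq:act}, the span $L_n$ of $1,y,y^p,\dots,y^{p^n}$ is an equivariant dg
submodule of $M$. It is an extension of trivial modules,
\[
0\to k\to L_n\to\bigoplus_{i=0}^nk[-2qp^i]\to0.
\]
The extension class has components $a_i\in E_G^{2qp^i+1}(K_{j-1})$, which do not
depend on $n$. The ring $E_G(K_{j-1})$ is right Noetherian by
Lemma~\ref{lem:noeth}. So for some $n$ there is a homogeneous relation
\[
a_0c_0+\dots+a_{n-1}c_{n-1}+a_n=0.
\]
This says that the connecting map kills $(c_0,\dots,c_{n-1},1)$. That tuple
therefore comes from a class $f\in E_G^{2qp^n}(K_{j-1},L_n)$, and $f(1)=y^{p^n}$.

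Push $f$ forward to $E_G(K_{j-1},M)=E_G(K_j)$. Its restriction to $\Lambda(e_j)$ is
nonzero. By \eqref{eq:poly} and homogeneity, its image in $E(K_j)$ is then, up to a
nonzero scalar, a monic polynomial in $z_j$ of degree $p^n$. So $E(K_j)$ is finite
over $E(K_{j-1})[f]$. Adding $f$ to the classes which witness the $G$-finiteness of
$K_{j-1}$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ext}}

\begin{proof}
Since $K_0\simeq R'\ot F$, the equivariant projection $K_0\to H_0(K_0)=R'$ is a
quasi-isomorphism. So $K_0$ is $G$-finite, and by Lemma~\ref{lem:step} so is $K_d$.

The terms of $K_d$ are free over $R$, and $H_0(K_d)=R'$. As $\Gamma_d$ is
finite-dimensional, $K_d\ot_Rk$ has a finite filtration by shifts of $B(Q)\ot_Qk$.
The homology $\Tor^Q(k,k)$ of the latter is finite-dimensional, because
$\widehat Q$ is regular. Now apply Lemma~\ref{lem:down} to $R\to K_d$.
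\end{proof}

\subsection{Small embedding dimension}

In dimensions below $p$, the formality sought in \cite{N} does hold, by the
classical Hochschild--Kostant--Rosenberg formula.

\begin{proposition}\label{prop:small}
If $G$ embeds in a smooth affine group $\cH$ of dimension $d<p$, then $R=\O(G^0)$ is
$G$-finite.
\end{proposition}

\begin{proof}
Let $G$ act on $Q=\O(\cH)$ by conjugation. The subalgebra $Z=\O(\cH/G)$ is
$G$-stable and smooth of dimension $d$, and $Q$ is flat over it with fiber $\O(G)$
\cite{M}. So $B(Z)\ot_Zk\to K=B(Q)\ot_QR$ is an equivariant quasi-isomorphism. Let
$W=\m_Z/\m_Z^2$ be the cotangent space at the base point, and define
\[
B(Z)\ot_Zk\to\Lambda(W),\qquad
[a_1|\cdots|a_n]\mapsto\tfrac1{n!}\,\bar a_1\wedge\dots\wedge\bar a_n
\quad(n\leq d),
\]
with value zero for $n>d$. This is a map of dg $G$-algebras. It is a
quasi-isomorphism, since $\Tor^Z(k,k)$ is the exterior algebra on $W$.

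An invariant element of $E(\Lambda(W))=\Sym(W^*)$ acts by contraction as an
equivariant endomorphism of the resolution $\Lambda(W)\ot\Gamma(W)$, and so it lifts.
As $G$ is finite, $\Sym(W^*)$ is finite over a finitely generated algebra of
invariants. Thus $\Lambda(W)$ and $K$ are $G$-finite, and Lemma~\ref{lem:down}
applies to $R\to K$.
\end{proof}

\section{Cohomology of Drinfeld doubles}

We return to an arbitrary field $k$ of characteristic $p$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group scheme.
\begin{enumerate}
\item In all cases,
\[
\Kdim Z(\rep(G))\leq\Kdim\rep(G)+\dim\Lie(G)\leq\Kdim\rep(G)+\edim(G).
\]
\item The category $Z(\rep(G))$ is of finite type if, over $\bar k$, either
\begin{enumerate}
\item there is a chain $1=N_0\subset\dots\subset N_s=G^0$ of normal subgroups of
$G$ in which each $N_i/N_{i-1}$ is commutative or has equivariant equations; or
\item $\edim(G)<p$.
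\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Preliminaries for Theorem~\ref{thm:main}}

Extensions commute with field extension. Their dimensions are unchanged by it, and
finite generation descends. So we may compute over $\bar k$.

Put $R=\O(G^0)$. The characteristic function $\delta$ of $G^0$ is a central
idempotent of $D(G)$, and $\delta D(G)=R\rtimes kG$. Hence
\[
\Ext^*_{D(G)}(k,V)=E_G(R,\delta V).
\]
In particular $E_G(R)$ is connected and graded commutative, so it is finitely
generated once it is Noetherian.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(1) Let $c=\Kdim\rep(G)$ and $e=\dim\Lie(G)$. The truncated polynomial algebra $R$
has Poincar\'e series $(1-t)^{-e}$. By Theorem~\ref{thm:TK}, each of the finitely
many simple $G$-modules $L$ satisfies $\sum_{i\leq n}\dim H^i(G,L)=O(n^c)$. Taking
composition series of the $E^j(R)$ in \eqref{eq:ss}, we find
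\[
\sum_{m\leq n}\dim E_G^m(R)\ \leq\
\Big(\sum_{j\leq n}\dim E^j(R)\Big)\max_L\sum_{i\leq n}\dim H^i(G,L)\ =\ O(n^{c+e}).
\]
So every domain quotient of the cohomology ring has transcendence degree at most
$c+e$, and this bounds the Krull dimension. Finally $e\leq\edim(G)$, because
$\Lie(G)\subset\Lie(\cH)$ whenever $G\subset\cH$.

(2) Case (b) follows from Proposition~\ref{prop:small} and Lemma~\ref{lem:noeth}.

In case (a), let $G'\subset G$ be the preimage of a Sylow $p$-subgroup of $G/G^0$.
By Lemma~\ref{lem:comm}, the given chain refines to a chain of normal subgroups of
$G'$ in which every factor has $G'$-equivariant equations. Starting from the trivial
group and applying Proposition~\ref{prop:ext} at each step, we find that $R$ is
$G'$-finite. By Lemma~\ref{lem:noeth}, each $E_{G'}(R,V)$ is a Noetherian
$E_{G'}(R)$-module.

The transfer from $G'$ to $G$ satisfies $\tr(\res(m)b)=m\tr(b)$, and
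$\tr(1)=[G:G']$ is nonzero in $k$. So any submodule $M\subset E_G(R,V)$ is recovered
as $\tr(\res(M)\,E_{G'}(R))$. The ascending chain condition therefore passes to
$E_G(R,V)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A+} N.~Andruskiewitsch, D.~Jaklitsch, V.~C.~Nguyen, A.~Oswald, J.~Plavnik,
A.~V.~Shepler, and X.~Wang. On the finite generation of the cohomology of
bosonizations. arXiv:2506.05267.

\bibitem{ABM} B.~Antieau, B.~Bhatt, and A.~Mathew. Counterexamples to
Hochschild--Kostant--Rosenberg in characteristic $p$. \emph{Forum Math. Sigma} 9
(2021).

\bibitem{BR} P.~Bardsley and R.~W.~Richardson. \'Etale slices for algebraic
transformation groups in characteristic $p$. \emph{Proc. London Math. Soc.} 51
(1985).

\bibitem{EO} P.~Etingof and V.~Ostrik. Finite tensor categories.
\emph{Mosc. Math. J.} 4 (2004).

\bibitem{E} L.~Evens. The cohomology ring of a finite group.
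\emph{Trans. Amer. Math. Soc.} 101 (1961).

\bibitem{FN} E.~M.~Friedlander and C.~Negron. Cohomology for Drinfeld doubles of some
infinitesimal group schemes. \emph{Algebra Number Theory} 12 (2018).

\bibitem{FS} E.~M.~Friedlander and A.~Suslin. Cohomology of finite group schemes over
a field. \emph{Invent. Math.} 127 (1997).

\bibitem{Go} E.~S.~Golod. The cohomology ring of a finite $p$-group.
\emph{Dokl. Akad. Nauk SSSR} 125 (1959).

\bibitem{Gu} T.~H.~Gulliksen. A change of ring theorem with applications to
Poincar\'e series and intersection multiplicity. \emph{Math. Scand.} 34 (1974).

\bibitem{K} T.~Kudo. A transgression theorem.
\emph{Mem. Fac. Sci. Kyushu Univ. Ser. A} 9 (1956).

\bibitem{M} J.~S.~Milne. \emph{Algebraic groups}. Cambridge University Press, 2017.

\bibitem{N} C.~Negron. Finite generation of cohomology for Drinfeld doubles of finite
group schemes. arXiv:2005.14106.

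\bibitem{NWW} V.~C.~Nguyen, X.~Wang, and S.~Witherspoon. New approaches to finite
generation of cohomology rings. arXiv:1911.04552.

\bibitem{T} J.~Tate. Homology of Noetherian rings and local rings.
\emph{Illinois J. Math.} 1 (1957).

\bibitem{TK} A.~Touz\'e and W.~van der Kallen. Bifunctor cohomology and cohomological
finite generation for reductive groups. \emph{Duke Math. J.} 151 (2010).

\bibitem{W} W.~C.~Waterhouse. \emph{Introduction to affine group schemes}. Springer,
1979.

\end{thebibliography}

\end{document}
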